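# From the Zeta Function Ramp to a Multiplicative Chaos Plateau

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spectrum $E_n=\log n$, $n\le N$, is a toy model for black hole normal modes. Basu, Das and Krishnan derived the linear ramp of its spectral form factor (SFF) from the Riemann zeta function, using an expansion that fails before the plateau. We determine the mean SFF at all times. At infinite temperature the ramp holds, uniformly in $N$, from an $\mathcal O(1)$ time until $t=2\pi N$. It overshoots the plateau by a factor $\pi^2/6$ and joins it through a sawtooth. Our main result is the limit law on the plateau. For $t\in[T,2T]$ and large $N_*=\min(N,T/N)$, the SFF is distributed as $N/\sqrt{\log\log N_*}$ times the product of an exponential variable and the mass of a critical multiplicative chaos. We prove this unconditionally for $N_*\le T^{1/2-\delta}$, apart from cutoffs $N$ in at most $(\log T)^\epsilon$ of the $\asymp\log T$ dyadic ranges. This law was known for a model with independent random phases. For the actual spectrum at times polynomial in $N$, only orders of magnitude were known for the typical SFF.

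## 1 Introduction

A black hole of finite entropy should have a discrete spectrum, and the SFF is a standard probe of this discreteness. For random matrices the SFF falls, rises along a linear ramp, and settles on a plateau. The same shape is expected for black holes [1, 2]. A linear ramp also occurs for the normal modes of a field outside a brick wall [3]. These modes depend roughly logarithmically on angular momentum, which suggests $E_n=\log n$ as a toy model [4].

Basu, Das and Krishnan [5] explained the ramp of this model. They split the truncated partition function into a classical dip and $\zeta(\beta+it)$, and obtained the ramp $t^{1-2\beta}$ from the functional equation. They also read off an $\mathcal O(1)$ Thouless time from a plot of $|\zeta(it)|^2$. Belokon et al. [6] have since pointed out that this ramp disappears on unfolding. Three questions remain:

- Over what range of times does the ramp hold at finite $N$?
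- How does the ramp turn into the plateau? This was left open in [5].
- What is the distribution of the SFF? For random matrices it is exponential [7].

### 1.1 Zeta Sums, Random Phases and the Plateau

The first two questions can be settled by the classical method of passing to a dual sum, and we do this in Section 3. The same dual sum is used in [9] to bound moments, and in [13] to study the maximum of $|\sum_{n\le N}n^{it}|$ over $N$.

The third question is much harder on the plateau, where it asks for the limiting distribution of zeta sums. Harper [8] replaced the phases $p^{-it}$ by independent random phases, and found that the typical SFF is smaller than its mean by a factor $\sqrt{\log\log N}$. For the true phases he proved the corresponding upper bound on low moments [9], and recently a matching lower bound for $N\le T^{0.499}$ [10]. Gorodetsky and Wong [12] found the limit law for random phases. It involves the critical chaos of Saksman and Webb [11].

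The result of [12] describes the true SFF if $T\to\infty$ before $N\to\infty$. When $T$ is a fixed power of $N$, its martingale proof is unavailable, and only finitely many moments agree with those of the random model. To our knowledge, no limit law was known in this regime.

Theorem 2 gives one. We view the partition function as a Fourier integral in $\log N$. The frequencies that matter form a set so sparse that it has almost no additive relations. This forces Gaussian behaviour, although we compute only four moments in the large primes.

The principle that additively independent frequencies produce Gaussians is old, and the closest form we know is the Foiaş–Strătilă theorem and its extension by Parreau [14]. Our conditioning on small primes and our use of barriers follow Harper [8–10]. Section 5.6 is related to the convergence of $|\zeta|^2$ to critical chaos, announced in [12] as forthcoming work of Harper, Saksman and Webb. We do not use that result.

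## 2 Spectral Form Factor and the Random Phase Model

We fix $0\le\beta<\frac12$, the range in which there is a ramp, and write
$$s=\beta+it,\qquad a=\tfrac12-\beta,\qquad \tau=\frac{t}{2\pi N},\qquad Z_N(s)=\sum_{n\le N}n^{-s}.$$
The SFF, with and without the dip, is
$$g(t)=|Z_N(s)|^2,\qquad g_c(t)=\Big|Z_N(s)-\frac{N^{1-s}}{1-s}\Big|^2 .$$
We write $\langle\cdot\rangle_I$ and $\mathbb P_I$ for the uniform average and probability over $t\in I$. Implied constants may depend on parameters declared fixed.

The mean value theorem [16] states that, for real frequencies $\lambda_j$ spaced at least $\Delta$ apart,
$$\Big\langle\Big|\sum_j c_je^{i\lambda_jt}\Big|^2\Big\rangle_I=\Big(1+O\Big(\frac1{\Delta|I|}\Big)\Big)\sum_j|c_j|^2. \tag{2.1}$$

In the random phase model, $n^{-it}$ is replaced by a completely multiplicative $X(n)$, with the $X(p)$ independent and uniform on the unit circle. We use $\mathbb E$ and $\mathbb P$ for this model.

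We need one result about it [12, Theorem 1.1 and Corollary 1.2]. There is a random measure $\mu_\infty$, the critical chaos, such that
$$\sqrt{\log\log y}\int_{\mathbb R}\varphi(h)\prod_{p\le y}\frac{1-1/p}{|1-X(p)p^{-1/2-ih}|^{2}}\,dh\longrightarrow\int\varphi\,d\mu_\infty \tag{2.2}$$
in probability as $y\to\infty$. This holds for every continuous $\varphi$ with $\varphi(h)\ll|h|^{-b}$ for some $b>1$. Define
$$V=\frac1{2\pi}\int_{\mathbb R}\frac{\mu_\infty(dh)}{a^2+h^2}.$$
Almost surely $0<V<\infty$. This is part of [12, Theorem 1.3] for $a=\frac12$, and the integrands for other $a$ are comparable. We let $G$ be a standard complex Gaussian independent of $V$.

## 3 The Ramp and its End

### 3.1 The Dual Spectrum

Let $\zeta(s)=\chi(s)\zeta(1-s)$, so that $|\chi(s)|=(t/2\pi)^a(1+O(1/t))$. Let $\Delta$ be the distance from $\tau$ to the nearest positive integer. We claim that for $2\le T\le t\le 2T$,
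$$Z_N(s)-\frac{N^{1-s}}{1-s}=\chi(s)\sum_{\tau<k\le T}k^{s-1}+O\Big(T^{-1/2}+\frac{\log(2+\tau)+\min(\Delta^{-1},\sqrt N)}{N^{\beta}}\Big). \tag{3.1}$$

We take $\beta>0$. The bounds are uniform as $\beta\to0$, so the case $\beta=0$ follows by continuity. The Euler–Maclaurin formula and the Fourier series of $\frac12-\{w\}$ give
$$\zeta(s)=Z_N(s)-\frac{N^{1-s}}{1-s}-\frac{N^{-s}}2+\sum_{k\ne0}\frac{s}{2\pi ik}\int_N^\infty w^{-s-1}e^{2\pi ikw}dw .$$
By the first derivative test, the terms with $|k|>2\tau$ are $O(N^{-\beta}\tau/k^2)$, and their sum is $O(N^{-\beta})$.

In the other terms we integrate by parts. The boundary terms cancel between $k$ and $-k$, leaving $I_k=\int_N^\infty w^{-s}e^{2\pi ikw}dw$. The same test gives $I_k\ll N^{-\beta}/|k|$ for $k<0$, and $I_k\ll N^{-\beta}/(k-\tau)$ for $k>\tau$.

For $0<k\le\tau$ we extend the integral to $(0,\infty)$, at a cost $O(N^{-\beta}/(\tau-k))$, and use
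$$\int_0^\infty w^{-s}e^{2\pi ikw}dw=\frac{\chi(s)k^{s-1}}{1-e^{i\pi s}} .$$
For the $k$ nearest to $\tau$, the second derivative test on $[N/2,2N]$ also bounds the error by $O(N^{1/2-\beta})$. Summing over $k$, and using $\zeta(1-s)=\sum_{k\le T}k^{s-1}+O(T^{\beta-1})$ [15, Theorem 4.11], gives (3.1).

### 3.2 The Mean SFF at All Times

**Theorem 1.** *Fix $0<\eta\le1$. For all $N,T\ge2$ and $I=[T,(1+\eta)T]$,*
$$\langle g_c\rangle_I=\langle K\rangle_I\Big(1+O\big(\min(N,T)^{-\min(a,1/4)}\big)\Big),\qquad K(t)=\Big(\frac t{2\pi}\Big)^{2a}\sum_{k>\tau}\frac1{k^{1+2a}} .$$

*Proof.* Put $P=\min(N,T)$, so that $K\asymp P^{2a}$. If $T>N^2$, both averages equal $N^{2a}/2a+O(1)$, by (2.1) and by direct summation.

Let $T\le N^2$. The error in (3.1) then has mean square $O(P^{2a-1/2})$. In the main term, replace $|\chi|^2$ by $(t/2\pi)^{2a}$ and expand the square. The diagonal gives $K+O(1)$. Each pair $k\ne k'$ is integrated over a subinterval of $I$, so the off-diagonal contribution is
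$$\ll \frac{T^{2a}}{|I|}\sum_{k\ne k'\le T}\frac{(kk')^{\beta-1}}{|\log(k/k')|}\ll\frac{T}{|I|}\log^2T. \tag{3.2}$$
This is $O(P^a)$. Cauchy–Schwarz bounds the cross term by $O(P^{2a-1/4})$. ∎

### 3.3 Thouless Time and the Sawtooth

At $\beta=0$,
$$K(t)=N\tau\sum_{k>\tau}\frac1{k^2}.$$
For $t<2\pi N$ this is exactly $\pi t/12$. In any window below $2\pi N$, the relative deviation from the ramp is therefore $O(T^{-1/4})$, uniformly in $N$. So for any prescribed tolerance, the time after which the mean follows the ramp is bounded independently of $N$.

The ramp reaches the height $\pi^2N/6$. Each time $\tau$ passes an integer $k$, one term leaves the dual sum and $K$ drops by $N/k$. The resulting sawtooth converges to the plateau $N$.

### 3.4 Fluctuations on the Ramp

Suppose $N,T\to\infty$ with $T/2\pi N\to\tau_0<\infty$. By (2.1), the terms $k>k_0$ of the dual sum have mean square $O(k_0^{-2a})$. Finitely many phases $p^{-it}$ are jointly equidistributed. Hence (3.1) shows that $(2\pi/t)^{2a}g_c(t)$ converges in law to
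$$\Big|\sum_{k>\tau_0\upsilon}X(k)k^{-1/2-a}\Big|^2,$$
where $\upsilon$ is uniform on $[1,1+\eta]$ and independent of $X$.

For $\tau_0=\beta=0$, the second moment of this law divided by its squared mean is $\zeta(2)^2/\zeta(4)=5/2$. An exponential law would give $2$.

## 4 The Plateau

### 4.1 The Limit Law

Put $N_*=\min(N,T/N)$. We call a cutoff $N$ *$\epsilon$-exceptional at time $T$* if
$$\sup_{\lambda>0}\left|\mathbb P_{[T,2T]}\Big(g(t)>\frac{\lambda N^{1-2\beta}}{\sqrt{\log\log N_*}}\Big)-\mathbb E\,e^{-\lambda/V}\right|>\epsilon . \tag{4.1}$$

**Theorem 2.** *Fix $0\le\beta<\frac12$ and $\epsilon,\delta>0$. There is an $x_0$ with the following property. Whenever $x_0\le x\le T^{1/2-\delta}$, the $\epsilon$-exceptional cutoffs with $3\le N_*\le x$ lie in at most $(\log x)^\epsilon$ intervals of the form $[A,2A]$.*

Since $\mathbb P(V|G|^2>\lambda)=\mathbb Ee^{-\lambda/V}$, the limit law is that of $V|G|^2$. There is no average over $N$ in (4.1). Letting $\epsilon,\delta\to0$ slowly shows that the law holds for a set of $N\le T$ of logarithmic density $1-o(1)$.

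At $\beta=0$, Harper [9] proved $\langle g^q\rangle_{[T,2T]}\ll_q(N/\sqrt{\log\log N_*})^q$ for fixed $0<q<1$. This supplies uniform integrability. Along any sequence with $N_*\to\infty$ on which the left side of (4.1) tends to zero, we therefore get the asymptotic formula
$$\langle g^q\rangle_{[T,2T]}\sim\Gamma(1+q)\,\mathbb E[V^q]\Big(\frac N{\sqrt{\log\log N_*}}\Big)^q,\qquad 0<q<1 .$$

### 4.2 Reduction to a Short Sum

Let $L=\lfloor\log\log x\rfloor$, and define
$$\phi_+(w)=e^{-aw}1_{[0,L]}(w),\qquad\phi_-(w)=e^{aw}1_{[-L,0)}(w),$$
$$Y_\pm(v)=\sum_n n^{-1/2-it}\phi_\pm(v-\log n).$$

**Proposition 3.** *Fix $0<\epsilon,\delta\le\frac1{10}$ and a bounded Lipschitz function $f:\mathbb C\to\mathbb R$. Let $x$ be large, and let $I$ be any interval of length at least $x^{2+\delta}$. Then the points $v\in[\frac12\log x,\log x]$ at which*
$$\big|\langle f(L^{1/4}Y_\pm(v))\rangle_I-\mathbb Ef(\sqrt VG)\big|>\epsilon$$
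*can be covered by $(\log x)^\epsilon$ unit intervals.*

*Proof of Theorem 2.* Consider first $x^{2/3}\le N_*\le x$, so that $\log\log N_*=L+O(1)$. If $N_*=N$, then (2.1) gives $N^{-a}Z_N(s)=Y_+(\log N)$ with mean square error $O(e^{-2aL})$.

If $N_*=T/N$, divide $[T,2T]$ into $L$ equal intervals. On each of them let $\tau'$ be the initial value of $\tau$, so that $\tau=\tau'(1+O(1/L))$. In (3.1), change the range of summation to $\tau'<k\le\tau'e^L$. After division by $N^{2a}$, the added and removed terms have diagonal contribution $O(1/L)$. Their off-diagonal contribution is $O(LN^{-2a}\log^2T)$, by (3.2). Since $N\ge\sqrt T$, we obtain
$$N^{-a}|Z_N(s)|=|Y_-(\log\tau')|$$
with mean square error $O(1/L)$.

In both cases the error is negligible after multiplication by $L^{1/4}$. The law of $V|G|^2$ is continuous, so finitely many radial test functions control the distance in (4.1). Proposition 3, applied with a smaller $\epsilon$, confines the exceptional $N$ to $O(L(\log x)^{\epsilon/2})$ dyadic intervals. Now replace $x$ by $x^{2/3},x^{4/9},\dots$ and sum. ∎

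## 5 Analytic Origin of the Plateau Law

This section proves Proposition 3. We write $Y=Y_\pm$ and set
$$k_1=\lfloor\epsilon L/4\rfloor,\quad k_2=L-\lfloor L^{0.1}\rfloor,\quad \ell=\lfloor L^{0.7}\rfloor,\quad J=\lceil e^{L^{0.6}}\rceil,\quad H=L^5 .$$

### 5.1 Combs of Cutoffs

A *comb* is a set of $J$ points of $[\frac12\log x,\log x]$ with the following property. For some integer $m\in[\epsilon L/2,k_2]$, the points lie in an interval $\mathcal I$ of length $W=e^m$ and are at least $e^{m-\ell}$ apart. Let $\mathrm{Av}$ denote the average over $v$ in the comb. We will show that
$$\mathrm{Av}\,\langle f(L^{1/4}Y(v))\rangle_I\longrightarrow\mathbb Ef(\sqrt VG) \tag{5.1}$$
as $x\to\infty$, uniformly in the comb and in $I$.

This is enough. By (5.1), the set of $v$ where the signed difference in Proposition 3 exceeds $\epsilon$ contains no comb. Its part in any interval of length $e^m$ is therefore covered by $J$ intervals of length $e^{m-\ell}$. Iterate from $m=k_2$ down to $\epsilon L/2$. This covers the set by
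$$O\big(e^{L-k_2}J^{1+L/\ell}e^{\epsilon L/2}\big)=e^{\epsilon L/2+O(L^{0.9})}$$
unit intervals. The set where the difference is below $-\epsilon$ is treated in the same way.

Since $f$ is bounded, it suffices to prove (5.1) for an arbitrary fixed smooth probability density supported in $[0,1]$, rescaled to $I$. We denote this time average by $\mathbb E_t$, and under it $X(n)$ means $n^{-it}$. "With high probability" means with probability $1-o(1)$ under both $\mathbb E_t$ and $\mathbb E$.

### 5.2 Small Primes and Rough Numbers

For $0\le k\le k_2$ put $y_k=\exp(e^k)$ and
$$F_k(h)=\prod_{p\le y_k}\big(1-X(p)p^{-1/2-ih}\big)^{-1},\qquad D_k(h)=\log|F_k(h)|^2-2k .$$
Write
$$y=y_{k_2},\qquad F=F_{k_2},\qquad M=\mathbb E|F|^2\asymp e^{k_2},\qquad u=\frac{\log x}{\log y}\asymp e^{L^{0.1}}.$$

An integer is *rough* if it has no prime factor $\le y$. Let $\mathcal R$ be the set of rough $r$ with $1<r\le x^{1+\delta/4}$, and let $R(h)=\sum_{r\in\mathcal R}X(r)r^{-1/2-ih}$. For a function $B$ on $[-H,H]$, define
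$$b(w)=\int_{-H}^H B(h)e^{iwh}\frac{dh}{2\pi},\qquad Y[B](v)=\int_{-H}^HB(h)R(h)e^{ivh}\frac{dh}{2\pi}=\sum_{r\in\mathcal R}\frac{X(r)}{\sqrt r}\,b(v-\log r).$$

**Cells and blocks.** A *cell* is an interval $c=[i/W,(i+1)/W]\subset[-H,H]$ with $i\in\mathbb Z$. Its midpoint is $h_c$. We group the cells into *blocks* $\alpha$ of $\lfloor e^{2\ell}\rfloor$ consecutive cells, leaving gaps of $\lceil e^\ell\rceil$ cells. Blocks have length at most $e^{-k_1}$, and they are at least $d=e^{\ell-m}$ apart. The points of the comb are at least $1/d$ apart.

Let $\sigma(h)$ vanish outside the blocks. On a cell $c$ in a block, put $\sigma(h)=\min(1,LW\,\mathrm{dist}(h,\partial c))$.

**Barriers.** Fix a smooth probability density $\rho$ on $[-\frac12,\frac12]$ with $\hat\rho(\xi)\ll e^{-|\xi|^{2/3}}$ for $|\mathrm{Im}\,\xi|\le1$. An infinite convolution of uniform densities with widths proportional to $j^{-4/3}$ has this property.

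Put $\kappa_{[A,A']}=1_{[A-1/2,A'+1/2]}*\rho$. This function equals $1$ on $[A,A']$ and vanishes outside $[A-1,A'+1]$. Define
$$\psi_0(h)=\prod_{k=0}^{k_2}\kappa_{[-L^2,L^{0.01}]}(D_k(h)),\qquad\psi_1(h)=\psi_0(h)\prod_{k=k_1}^{k_2}\kappa_{[-L^{0.55},-L^{0.45}]}(D_k(h)),$$
$$\theta_c=\prod_{k=m-2\ell}^m\kappa_{[-L^{0.4},L^{0.4}]}\big(D_m(h_c)-D_k(h_c)\big),\qquad\psi(h)=\psi_1(h)\sigma(h)\theta_c\quad(h\in c).$$
Thus $0\le\psi\le\psi_1\le\psi_0\le1$.

We use four tools, which are proved in the appendices.

**Transfer.** Consider a product of $O(L)$ factors $\kappa$ of the above kinds, boundedly many factors $\psi_0F$ or $\psi_0\bar F$, at most two factors $R$, and at most two factors $\bar R$. The arguments $h$ are arbitrary. Its expectations under $\mathbb E_t$ and $\mathbb E$ differ by $O(e^{-L^3})$. For sums and integrals of such products with total weight $e^{O(L)}$, the difference is therefore $O(e^{-L^2})$.

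**Decorrelation.** Fix $n$, and let $|h_i|\le H$ and $0\le j_i\le j_i'\le k_2$. Then
$$\mathbb E\prod_{i\le n}\Big|\frac{F_{j_i'}(h_i)}{F_{j_i}(h_i)}\Big|^2\ll L^{O(1)}\prod_{i\le n}e^{j_i'-j_i}, \tag{5.2}$$
provided that $e^{\max(j_i,j_l)}|h_i-h_l|\ge1$ for every two nontrivial factors. Note also that $|F_0|\asymp1$.

**Sieve.** If $b\in L^2(\mathbb R)$ has spectrum in $[-H,H]$, then for all $v$,
$$\sum_{r>1\text{ rough}}\frac{|b(v-\log r)|^2}r\ll\frac1M\int|b|^2 . \tag{5.3}$$

**Good event.** With high probability, for all real $h$ and all $k\le k_2$,
$$|\log F_k(h)|+e^{-k}|(\log F_k)'(h)|\ll L(2+|h|)^{1/20}, \tag{5.4}$$
and in addition
$$\psi_0=1\text{ on }[-H,H],\qquad\int_{-H}^H|F|^2\,dh\le L^6M,\qquad\int_{-H}^H|FR|^2\,dh\le L^6e^L. \tag{5.5}$$

### 5.3 Trimming the Frequencies

Let $\phi=\phi_\pm*(L\rho(L\,\cdot))$. By (2.1), replacing $\phi_\pm$ by $\phi$ changes $Y(v)$ by $O(1/L)$ in mean square. The Fourier transform satisfies
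$$\hat\phi(h)\ll\frac{e^{-|h/L|^{2/3}}}{1+|h|},\qquad|\hat\phi(h)|^2\to\frac1{a^2+h^2}\quad\text{locally uniformly}. \tag{5.6}$$

All integers in the sum exceed $x^{1/3}$. By Rankin's bound, those with no prime factor above $y$ contribute $O(e^{-u/3}\log y)$ in mean square. The remaining integers contribute exactly $\frac1{2\pi}\int_{\mathbb R}FR\hat\phi\,e^{ivh}dh$.

On the good event, the range $|h|>H$ has expected modulus $O(e^{-L^2})$. This follows from (5.4), (5.6) and $\mathbb E_t|R|^2\ll u$. Hence $Y(v)=Y[\psi_0F\hat\phi](v)+o(L^{-1/4})$ in probability.

To replace $\psi_0$ by $\psi$, we prove
$$\mathbb E\,\frac1M\int_{-H}^H(\psi_0-\psi)|F\hat\phi|^2\,dh\ll L^{-0.54}. \tag{5.7}$$

Let $\mathbb P_h$ have density $|F(h)|^2/M$ with respect to $\mathbb P$. Under it the $X(p)$ are still independent, and $\mathbb E_h(X(p)p^{-ih})^j=p^{-j/2}$ for $j\ge0$. The term of $\log|F(h')|^2$ belonging to $p$ has size $O(p^{-1/2})$, with
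$$\text{mean }\ \frac{2\cos((h-h')\log p)}p+O(p^{-2}),\qquad\text{variance }\ \frac2p+O(p^{-3/2}).$$
So, up to $O(1)$, $D_k(h)$ is a centred random walk with variance $2k+O(1)$. For $h\in c$, the differences appearing in $\theta_c$ have mean $O(1)$.

The set where $\sigma\ne1$ contributes $O(1/L)$ to (5.7). Now let $h\in c$ with $\sigma(h)=1$. By Hoeffding's inequality, the $\mathbb P_h$-probability that $\theta_c\neq1$, or that some $D_k(h)<-L^{0.55}$, is $O(e^{-L^{0.05}})$. Otherwise, $\psi(h)\ne\psi_0(h)$ requires both
$$\max_{k\le k_1/2}D_k(h)\le L^{0.01}+1\qquad\text{and}\qquad\max_{k_1\le k\le k_2}D_k(h)\in[-L^{0.45},L^{0.01}+1].$$

The first event has probability $O(L^{0.01-1/2})$, by the ballot bound of Appendix B.4. Next condition on all phases except those entering $D_{k_1}-D_{\lfloor k_1/2\rfloor}$. The second event confines this increment, whose variance is $\asymp L$, to an interval of length $O(L^{0.45})$. By the Berry–Esseen theorem its conditional probability is $O(L^{0.45-1/2})$. Multiplying the two bounds proves (5.7).

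Define
$$B=\psi F\hat\phi,\qquad\tilde Y=Y[B],\qquad\mu[\psi]=\frac1{2\pi M}\int_{-H}^H\psi^2|F\hat\phi|^2\,dh,\qquad\mu=\mu[\psi].$$
By orthogonality of the $X(r)$, (5.3) and (5.7), we have $\mathbb E|Y[(\psi_0-\psi)F\hat\phi](v)|^2\ll L^{-0.54}$. Both this bound and (5.7) transfer to $\mathbb E_t$. So, in probability in both models and uniformly in $v$,
$$Y(v)-\tilde Y(v)=o(L^{-1/4}),\qquad 0\le\mu[\psi_1]-\mu\le\mu[1]-\mu=o(L^{-1/2}). \tag{5.8}$$

### 5.4 The Variance is Constant along the Comb

Let $B_\alpha$ be the restriction of $B$ to the block $\alpha$, with inverse transform $b_\alpha$. Put
$$Y_\alpha=Y[B_\alpha],\qquad\mu_\alpha=\frac1M\int|b_\alpha|^2,\qquad Q(v)=\sum_\alpha|Y_\alpha(v)|^2 .$$
Then $\tilde Y=\sum Y_\alpha$ and $\mu=\sum\mu_\alpha$. We show in four steps that $Q$ is close to $\mu$ in every moment.

**Step 1: No block carries much mass.** Let $\nu$ be the measure $M^{-1}|F|^2dh$, restricted to those $|h|\le H$ at which $D_k(h)\le1-L^{0.45}$ for all $k\in[k_1,k_2]$. Put
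$$\Xi=\iint_{|h-h'|\le e^{-k_1}}\nu(dh)\,\nu(dh').$$
For such $h,h'$, let $k=\min(k_2,\lceil\log|h-h'|^{-1}\rceil)$. On the support of $\nu$ we have $|F_k(h')|^2\ll e^{2k-L^{0.45}}$. Apply (5.2) to $|F(h)|^2|F(h')/F_k(h')|^2$. The expected density of $\nu\otimes\nu$ is then at most $L^{O(1)}e^{k-L^{0.45}}$. Since $\int e^kdh'\ll L$,
$$\sum_\alpha\mu_\alpha^2\ll\Xi,\qquad\mathbb E\,\Xi\ll L^{O(1)}e^{-L^{0.45}}. \tag{5.9}$$

**Step 2: The fourth moment.** Put $S(w,w')=\sum_\alpha b_\alpha(w)\overline{b_\alpha(w')}$. The $b_\alpha$ are orthogonal, so $\iint|S|^2=M^2\sum\mu_\alpha^2$. In the random model, the mean of $Q$ given the primes $p\le y$ is
$$Q_0(v)=\sum_{r\in\mathcal R}\frac1r\,S(v-\log r,v-\log r).$$

For the conditional variance, write each pair $r\ne r'$ as $r=jn$, $r'=jn'$ with $(n,n')=1$. The variables $X(n)\overline{X(n')}$ are orthonormal, so the variance is
$$\sum_{n,n'}\frac1{nn'}\Big|\sum_j\frac{S(v-\log jn,v-\log jn')}j\Big|^2\ll u\sum_{j,n,n'}\frac{|S(v-\log jn,v-\log jn')|^2}{jnn'} .$$
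Here we used Cauchy–Schwarz and the bound $\sum 1/j\ll u$ over rough $j\le x^2$.

At least two of $j,n,n'$ exceed $1$. If $n,n'>1$, apply (5.3) in each of them and then sum over $j$. If $n=1$, apply (5.3) in $n'$ and then in $j$. The case $n'=1$ is symmetric. The conditional variance is therefore $O(u^2\sum\mu_\alpha^2)$.

For a single block, the same calculation and (5.3) bound the conditional mean of $|Y_\alpha|^4$ by $O(u^2\mu_\alpha^2)$. By (5.9), transfer and Markov's inequality, with high probability
$$\mathrm{Av}\,|Q-Q_0|^2+\mathrm{Av}\sum_\alpha|Y_\alpha|^4\le e^{-L^{0.45}/2}. \tag{5.10}$$

**Step 3: The conditional mean.** We work on the good event and put $U=\frac\delta4\log x$. The factor $\sigma$ makes each $B_\alpha$ Lipschitz, and (5.4) gives $|B'|\le L^{O(1)}e^{k_2}|F|$.

Apply (5.3) to the functions $wb_\alpha(w)$. The terms of $Q_0$ with $|v-\log r|>U$ contribute
$$\ll\frac1{U^2M}\int|B'|^2\le L^{O(1)}u^{-2}.$$
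The same bound holds for $M^{-1}\int_{|w|>U}S(w,w)\,dw$.

The fundamental lemma of the sieve [17] says that for $z\ge x^{1/3}$ there are $z/M+O(ze^{-c_0u})$ rough integers up to $z$, for some $c_0>0$. By partial summation, the other terms of $Q_0$ equal $M^{-1}\int_{|w|\le U}S(w,w)\,dw+O(e^{-c_0u+O(L)})$. Thus on the comb
$$Q_0(v)=\mu+O(1/u),\qquad\mu\le L^{O(1)}. \tag{5.11}$$

**Step 4: A bound for the maximum.** Let $B_c^\circ=\psi_1\sigma F\hat\phi\,1_c$. Sobolev's inequality, applied to $e^{-ih_cv}Y[B_c^\circ](v)$, gives
$$\sup_{\mathcal I}|Y[B_c^\circ]|^2\ll A_c^2:=\frac1W\int_{\mathcal I}\Big(|Y[B_c^\circ]|^2+|Y[W(h-h_c)B_c^\circ]|^2\Big)dv .$$
Since $Y_\alpha=\sum_{c\subset\alpha}\theta_cY[B_c^\circ]$, Cauchy–Schwarz gives
$$\sup_{\mathcal I}Q\ll\sum_\alpha\sum_{c,c'\subset\alpha}\theta_{c'}A_c^2 .$$
By (5.3), the expectation of the right side is
$$\ll\sum_\alpha\int_\alpha|\hat\phi(h)|^2\sum_{c'\subset\alpha}\mathbb E_h\theta_{c'}\,dh .$$

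Take $k=\min(m,\lceil\log|h-h_{c'}|^{-1}\rceil)$, which is at least $m-2\ell$. By the definition of $\theta_{c'}$,
$$\theta_{c'}\ll\exp\big(L^{0.4}+D_m(h_{c'})-D_k(h_{c'})\big).$$
So (5.2) gives $\mathbb E_h\theta_{c'}\le L^{O(1)}e^{L^{0.4}}/(1+W|h-h_{c'}|)$. The sum over $c'$ is at most $L^{O(1)}e^{L^{0.4}}$. By transfer and Markov's inequality, with high probability
$$\sup_{\mathcal I}Q\le e^{2L^{0.4}}. \tag{5.12}$$

The saving in (5.10) beats every fixed power of the bound (5.12). Together with (5.11), this shows that for each fixed integer $q\ge0$, with high probability
$$\mathrm{Av}\,Q^q=\mu^q+O(u^{-1/2}),\qquad\mathrm{Av}\,\Big(Q^{q}\sum_\alpha|Y_\alpha|^4\Big)\ll u^{-1/2}. \tag{5.13}$$

### 5.5 Gaussian Moments from Sparse Frequencies

Fix integers $q,q'\ge0$, and expand $\tilde Y^q\overline{\tilde Y}{}^{q'}$ into products of the $Y_\alpha$. Call a product *balanced* if every block occurs equally often with and without conjugation. This requires $q=q'$. The balanced products sum to
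$$q!\,Q^q+O\Big(Q^{q-2}\sum_\alpha|Y_\alpha|^4\Big),$$
with no error term if $q\le1$. Their average is given by (5.13).

For the unbalanced products, put $n=q+q'$. Let $\varepsilon_i=\pm1$ record conjugation, and let $\Omega(\xi)=\mathrm{Av}\,e^{iv\xi}$. Let $\mathcal U\subset[-H,H]^n$ be the union of the unbalanced products of blocks. By Cauchy–Schwarz and (5.5), their total average $E$ satisfies
$$|E|^2\le\Big(\int_{\mathcal U}|\Omega(\varepsilon\cdot\mathbf h)|\prod_i|BR|(h_i)\,d\mathbf h\Big)^2\ll(L^6e^L)^n\int_{\mathcal U}|\Omega(\varepsilon\cdot\mathbf h)|^2\prod_i\psi_1(h_i)\,d\mathbf h. \tag{5.14}$$
The last integral involves only small primes. We can therefore transfer it for every fixed $n$.

Put $j_1=0$, and for $i>1$ put
$$j_i=\min\Big(k_2,\Big\lceil\log^+\max_{l<i}|h_i-h_l|^{-1}\Big\rceil\Big),\qquad\omega(\mathbf h)=\prod_ie^{j_i}.$$
The barriers imply $\psi_1(h_i)\le\exp(2L^{0.55}+D_{k_2}(h_i)-D_{j_i}(h_i))$. Hence (5.2) gives
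$$\mathbb E\prod_i\psi_1(h_i)\le e^{-nL+O(L^{0.55})}\,\omega(\mathbf h). \tag{5.15}$$
Integrating over $h_n,h_{n-1},\dots$ in turn shows that $\int_{[-2H,2H]^n}\omega\le L^{O(1)}$.

Each $\mathbf h\in\mathcal U$ has an unbalanced block. The set $\mathcal S$ of indices in that block satisfies $n_{\mathcal S}:=\sum_{i\in\mathcal S}\varepsilon_i\ne0$. Its points are at least $d$ away from all the other points. Translating them together by $\xi\in[0,d/2]$ therefore changes $\omega$ by a bounded factor.

Split $\mathcal U$ according to $\mathcal S$, average over $\xi$, and change variables. This gives
$$\int_{\mathcal U}|\Omega(\varepsilon\cdot\mathbf h)|^2\omega\,d\mathbf h\ll\sum_{\mathcal S:\,n_{\mathcal S}\ne0}\int_{[-2H,2H]^n}\omega(\mathbf h)\,\frac1d\int_0^{d/2}|\Omega(\varepsilon\cdot\mathbf h-n_{\mathcal S}\xi)|^2d\xi\,d\mathbf h\le\frac{L^{O(1)}}J .$$
The last step uses (2.1) and the spacing $1/d$ of the comb.

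Combine this with (5.14), (5.15), transfer and Markov's inequality. With high probability, $|E|^2\le e^{O(L^{0.55})}/J\le J^{-1/2}$. We conclude that, in probability,
$$L^{(q+q')/4}\,\mathrm{Av}\,\big(\tilde Y^q\overline{\tilde Y}{}^{q'}\big)-\delta_{qq'}\,q!\,(\sqrt L\mu)^q\longrightarrow0. \tag{5.16}$$

### 5.6 The Variance as a Chaos Mass

In the random model, (2.2), (5.6) and $k_2\sim L$ give $\sqrt L\,\mu[1]\to V$ in probability. By (5.8) the same holds for $\mu'=\mu[\psi_1]$. To pass to the time average, we show that $\mu'$ is essentially determined by the primes up to $y_{k_1}$.

Let $\mu''$ be the average of $\mu'$ over the phases with $p>y_{k_1}$. Write $\partial_p=\partial/\partial\arg X(p)$. The Poincaré inequality on the torus gives
$$\mathbb E|\mu'-\mu''|^2\le\sum_{y_{k_1}<p\le y}\mathbb E|\partial_p\mu'|^2 .$$
For $y_{k-1}<p\le y_k$, the chain rule gives
$$\partial_p\mu'=\int\varrho_k(h)\Big(2\,\mathrm{Re}\frac{iX(p)}{p^{1/2+ih}}+O(1/p)\Big)dh,\qquad\varrho_k=\frac{|\hat\phi|^2}{2\pi M}\sum_{j\ge k}\frac{\partial(\psi_1^2|F|^2)}{\partial D_j}.$$
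Here $|\varrho_k|\,dh\ll L\,d\nu$. Squaring, and summing over these primes with (B.1), we get
$$\sum_{y_{k-1}<p\le y_k}|\partial_p\mu'|^2\ll L^2\iint\frac{\nu(dh)\,\nu(dh')}{1+e^k|h-h'|}\ll L^3\,\Xi .$$
For the last bound, divide $[-H,H]$ into intervals of length $e^{-k}$. Then use $2\nu(\mathcal J)\nu(\mathcal J')\le\nu(\mathcal J)^2+\nu(\mathcal J')^2$ for each pair of them.

By (5.9), $\mathbb E|\mu'-\mu''|^2\le L^{O(1)}e^{-L^{0.45}}$. Both $\mu'$ and $\mu''$ have norm $e^{O(L^2)}$ in the sense of Appendix A. So by Lemma 4 the same bound holds under $\mathbb E_t$.

On the support of $\psi_1$ we have $D_{k_1}\le0$. This gives $0\le\mu''\ll e^{k_1}$ for all values of the phases. For fixed real $\xi$, the function $\exp(i\xi\sqrt L\mu'')$ is therefore uniformly within $o(1)$ of its Taylor polynomial of degree $\lceil Le^{k_1}\rceil$.

That polynomial belongs to $\mathcal A_{k_1}$ and has norm $\exp(O(L^3e^{k_1}))$. Lemma 4 saves a factor $\exp(-e^{(L-k_1)/20})$, which is enough because $k_1\le L/40$. Thus $\sqrt L\mu''$ has the same limit law in both models. By (5.8), $\sqrt L\mu$ converges in law to $V$ under $\mathbb E_t$.

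In particular $\sqrt L\mu$ is tight. Gaussians are determined by their moments, so (5.16) implies that, in probability,
$$\mathrm{Av}\,f(L^{1/4}\tilde Y)-\int_{\mathbb C} f\big((\sqrt L\mu)^{1/2}z\big)e^{-|z|^2}\frac{d^2z}\pi\longrightarrow0 .$$
Taking $\mathbb E_t$ and using (5.8) proves (5.1), and hence Proposition 3. ∎

## 6 Discussions

The linear ramp and the $\mathcal O(1)$ onset found in [5] hold uniformly at finite $N$. Beyond this, the log spectrum differs from a random matrix in three computable ways. Its ramp ends in a sawtooth. Its fluctuations on the ramp follow a random Euler product. On the plateau, the exponential law is multiplied by a chaos mass, and the typical SFF falls below the mean by a factor $\sqrt{\log\log N_*}$. This is consistent with the warning in [6] that the ramp need not signal random matrix correlations.

Theorem 2 has limitations. We expect the exceptional set to be empty for large $N_*$, but we have not proved this. Times $T=N^{2+o(1)}$ are excluded, because our fourth moment calculation there would acquire off-diagonal terms. We give no rate of convergence, and the large parameter is only $\log\log N_*$.

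Finally, the proof uses the exact multiplicativity of $e^{-itE_n}=n^{-it}$. Brick wall modes are only approximately logarithmic, and we make no claim about their fluctuations.

## A Time Averages versus Random Phases

For $k\le k_2$, consider finite sums
$$\lambda=\mathrm{Re}\sum_j\xi_j\log F_{l_j}(h_j),\qquad l_j\le k,\quad h_j\in\mathbb R,\quad\xi_j\in\mathbb C,$$
and put $|\xi|=\sum|\xi_j|$. Let $\mathcal A_k$ consist of the superpositions $\Phi=\int e^{i\lambda}d\gamma$, where $\gamma$ is a complex measure on such data. Define
$$\|\Phi\|=\inf_\gamma\int e^{\sqrt{|\xi|}}\,d|\gamma|.$$

This norm is submultiplicative. Averaging over the phases with $p>y_{k_1}$ maps $\mathcal A_{k_2}$ to $\mathcal A_{k_1}$ without increasing the norm. Indeed, it replaces $l_j$ by $\min(l_j,k_1)$ and multiplies $e^{i\lambda}$ by a constant of modulus at most $1$.

**Lemma 4.** *Let $\Phi\in\mathcal A_k$ and $u_k=e^{-k}\log x$. Let $P_1,P_2$ be linear combinations of the $X(r)$, over rough $r\le x^{2+\delta/2}$, with $\mathbb E|P_i|^2\le1$. Then*
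$$\big|\mathbb E_t\,\Phi P_1\bar P_2-\mathbb E\,\Phi P_1\bar P_2\big|\ll\|\Phi\|\exp(-u_k^{1/20}).$$

*Proof.* It suffices to treat $\Phi=e^{i\lambda}$, with $e^{\sqrt{|\xi|}}$ in place of $\|\Phi\|$. If $|\xi|>u_k^{1/10}$, the claim follows from Cauchy–Schwarz and (2.1).

Otherwise put $A=\lceil u_k^{1/3}\rceil$. Drop the prime powers $p^j$ with $j>A$ from $\lambda$, at a cost $O(|\xi|2^{-A/2})$. Then use
$$\Big|e^{i\lambda}-\sum_{j<2A}\frac{(i\lambda)^j}{j!}\Big|\le\frac{\lambda^{2A}}{(2A)!}.$$

For $j\le2A$, the expressions $\lambda^jP_1\bar P_2$ and $\lambda^j|P_i|^2$ are combinations of terms $X(n)\overline{X(n')}$ with
$$n,n'\le x^{2+\delta/2}y_k^{2A^2}\le x^{2+3\delta/4}.$$
Their coefficients have total modulus $x^{O(1)}$. When $n\ne n'$ we have $|I|\,|\log(n/n')|\gg x^{\delta/4}$. Since the time weight is smooth, the two expectations of each expression differ by $O(1/x)$.

It remains to bound the remainder under $\mathbb E$. There $\lambda$ is independent of $P_i$, and it is a sum of independent centred terms of size $O(|\xi|p^{-1/2})$. Hoeffding's inequality gives
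$$\frac{\mathbb E\lambda^{2A}}{(2A)!}\le\Big(\frac{C|\xi|^2L}{A}\Big)^A\le e^{-A}. \qquad ∎$$

By Fourier inversion, each factor $\kappa$ of Section 5.2 has norm $O(L^2)$. Also $F=e^{k_2}e^{D_{k_2}/2}e^{i\,\mathrm{Im}\log F}$, and the decay of $\hat\rho$ in a strip gives $\|\kappa_{[-L^2,L^{0.01}]}(D_{k_2})F\|\le e^{O(L)}$.

In the products of the transfer statement, the small prime factor therefore has norm $e^{O(L\log L)}$. Moreover $\mathbb E|R|^4\ll u^4$. As $u\asymp e^{L^{0.1}}$, Lemma 4 gives the stated error $O(e^{-L^3})$.

## B Auxiliary Estimates

### B.1 Decorrelation

The prime number theorem and partial summation give, for some $c_0>0$,
$$\sum_{y_j<p\le y_{j'}}p^{-1-ih}\ll\min\Big(j'-j,\ \frac1{e^j|h|}+(1+|h|)e^{-c_0e^{j/2}}\Big). \tag{B.1}$$
For $e^{-j}\le|h|\le2H$, the sum is therefore $O(\log L)$. To see this, use the first bound for levels up to $\log L$ and the second for the rest.

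By independence, the logarithm of the left side of (5.2) is
$$\sum_p\frac1p\Big|\sum_i p^{-ih_i}\,1_{y_{j_i}<p\le y_{j_i'}}\Big|^2+O(1).$$
The diagonal terms give $\sum(j_i'-j_i)+O(1)$, and each cross term is $O(\log L)$. This proves (5.2).

### B.2 The Sieve Inequality

Divide the axis of $\log r$ into intervals of length $1/H$. Any such interval that contains a rough $r>1$ corresponds to a range of $r$ of length at least $\sqrt y$. The upper bound sieve [17] allows $O(\Lambda/\log y)$ rough numbers in a range of length $\Lambda\ge\sqrt y$. So each interval contributes $O(1/(HM))$ to $\sum1/r$.

By Sobolev's inequality, the suprema of $|b|^2$ over the corresponding intervals sum to
$$\ll H\int|b|^2+H^{-1}\int|b'|^2\ll H\int|b|^2 .$$
This proves (5.3).

### B.3 The Good Event

Let $P(h)=\sum_{p\le y}c_pX(p)p^{-ih}$. Its $L$th power has length at most $x$, and $\mathbb E|P|^{2L}\le L!\,\|c\|_2^{2L}$. By (2.1) and Sobolev's inequality, the mean of $\sup_{[j,j+1]}|P|^{2L}$ is $O(e^LL!\,\|c\|_2^{2L})$ in both models.

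Apply Markov's inequality and sum over $j\in\mathbb Z$. Outside an event of probability $O(3^{-L})$, we get
$$|P(h)|\ll\sqrt L\,\|c\|_2(2+|h|)^{1/20}\quad\text{for all }h.$$
For each $k$, take $c_p=p^{-1/2}$ and $c_p=p^{-1/2}\log p$ on $p\le y_k$. Higher prime powers contribute $O(L)$ to $\log F_k$ and $O(e^k)$ to its derivative. This proves (5.4), which also gives $D_k\ge-L^2$ on $[-H,H]$.

Suppose that (5.4) holds and that $D_k>L^{0.01}$ somewhere in $[-H,H]$. By the derivative bound,
$$\int_{-H-1}^{H+1}\Big(1-\kappa_{[-L^2,L^{0.01}-2]}(D_k(h))\Big)dh\ge e^{-k}L^{-2}.$$
Since $\mathbb E|F_k|^{\pm2}\ll e^k$, Markov's inequality shows that this integral has expectation $O(He^{-k-L^{0.01}})$. The bound transfers to $\mathbb E_t$. A union bound over $k$ now gives $\psi_0=1$ on $[-H,H]$ with high probability.

For the other two claims in (5.5), insert $\psi_0^2$ into the integrals. Their expectations are $O(HM)$ and $O(HMu)=O(He^L)$ in both models, and Markov's inequality applies.

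### B.4 The Ballot Bound

Under $\mathbb P_h$, let $\tilde D_k=D_k(h)-\mathbb E_hD_k(h)$ and $n=\lfloor k_1/2\rfloor$. For $\Lambda\ge0$, let $\mathcal B$ be the event $\max_{k\le n}\tilde D_k\le\Lambda$.

By Hoeffding's inequality, the largest step of the walk has expected size $O(\log L)$. Optional stopping at the first passage above $\Lambda$ gives
$$\mathbb E_h\big[(\Lambda-\tilde D_n)_+1_{\mathcal B}\big]\le\Lambda+O(\log L).$$
Both factors on the left are decreasing functions of the independent steps. By Harris's inequality, the left side is at least $\mathbb P_h(\mathcal B)\,\mathbb E_h(\Lambda-\tilde D_n)_+$. The last expectation is $\gg\sqrt L$, by the central limit theorem. Hence
$$\mathbb P_h(\mathcal B)\ll\frac{\Lambda+\log L}{\sqrt L}.$$
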